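\documentclass[aps,pra,twocolumn,nofootinbib]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\id}{\mathbb{I}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\tp}{\mathsf{T}}

\begin{document}

\title{Detecting every entangled two-qubit state with a noise-tolerant two-copy collective witness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper shows that the trade-off between sensitivity and selectivity of two-copy collective witnesses can be removed. Ten coincidence probabilities measured in the entanglement swapping geometry give the concurrence of any two-qubit state in closed form, whereas no nine fixed ones decide whether the state is entangled. Evaluated on sixteen probabilities, the same witness gives no false positives even if the two independent pairs differ and the joint measurement is unknown. With the local marginal included, the measurement also yields the exact negativity of any qudit-qubit state, at any known nonzero visibility of the Bell projection. In this geometry, negativity has so far been estimated by machine learning. For two qubits, the worst-case effect of shot noise on the negativity is determined up to a constant factor.
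\end{abstract}

\maketitle

\section{Introduction}

Joint measurements on several copies of a state give direct access to nonlinear functions of its density matrix. The entropic witness~\cite{Bovino}, the collectibility~\cite{Rudnicki} and the collective CHSH witness~\cite{Horst} all use two copies. They can be measured in the entanglement swapping geometry, where one subsystem of each copy enters a fixed Bell projection and the other is analyzed locally. A quantum relay has the same layout, so these witnesses can test its links without changes to the central node~\cite{Diagnostics}.

Each of the three witnesses misses many entangled states. A witness detecting all entangled two-qubit states is known, as is a direct measurement of negativity, but both act on four copies~\cite{Augusiak,Chimczak}. With two copies, progress has come from machine learning. Jir\'akov\'a \emph{et al.}~\cite{Jirakova} combined each witness with purity in a support vector machine. They reached a true positive rate (TPR) of up to $69.5\%$ at a false positive rate (FPR) below $0.1\%$. Neural networks trained on the measured probabilities have been used to classify states~\cite{Travnicek} and to estimate negativity~\cite{Roik}, most recently with adaptive measurements~\cite{Zeman}. All of these methods are approximate. References~\cite{Jirakova,Zeman} regard exact negativity as inaccessible to two-copy collective measurements.

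In this paper we solve the classification and estimation problems exactly. Section~\ref{sec:limits} shows that purity cannot improve the entropic or the CHSH witness without introducing false positives. Section~\ref{sec:main} constructs a witness with $\mathrm{TPR}=1$ and $\mathrm{FPR}=0$, proves that it remains valid for unequal links and an unknown joint measurement, and derives the negativity. Section~\ref{sec:results} compares the outcome with earlier work and gives its cost.

Several ingredients are borrowed. The relation of concurrence to Lorentz singular values is due to Verstraete, Dehaene and De Moor~\cite{VDD}. That a singlet projection measures products of the correlation matrix with its transpose comes from Ref.~\cite{Horst}. Our noise analysis builds on Ruskai's trace-norm condition~\cite{Ruskai} and is related to the treatment of concatenated qubit channels by Lami and Giovannetti~\cite{Lami}. To our knowledge, the completeness of the swapping data, the validity of the witness for an unknown relay, and the optimality statements are new.

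\section{Limits of witnesses correlated with purity}
\label{sec:limits}

Let $\varrho_i$ be the state of the pair $A_iB_i$, $i=1,2$. The qubits $B_1B_2$ are measured jointly, and the heralding outcome has the POVM element $\Omega$. For operators $X$ on $A_1$ and $Y$ on $A_2$, the measured quantities are
\begin{align}
C(X,Y)&=\Tr[(\varrho_1\otimes\varrho_2)(X\otimes Y\otimes\Omega_{B_1B_2})],\\
\bar C(X,Y)&=\Tr[(\varrho_1\otimes\varrho_2)(X\otimes Y\otimes\id_{B_1B_2})].
\end{align}
We write $C(X,Y)=\Tr[\tau\,X\otimes Y]$, where $\tau\ge0$ is the unnormalized swapped state. A \emph{configuration} is one choice of two local projectors. In the \emph{ideal} case, $\varrho_1=\varrho_2=\varrho$ and $\Omega$ is the singlet projector $S=\frac14(\id-\sum_j\sigma_j\otimes\sigma_j)$. The index $j$ runs over $1,2,3$, and Greek indices include $\sigma_0=\id$.

For a two-qubit operator $X$, put $\Lambda(X)_{\mu\nu}=\Tr[X\sigma_\mu\otimes\sigma_\nu]$. A state has
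\begin{equation}
\Lambda(\varrho)=\begin{pmatrix}1&b^\tp\\ a&T\end{pmatrix},
\end{equation}
where $a,b$ are the Bloch vectors and $T$ has singular values $t_1\ge t_2\ge t_3$. The purity and two of the witnesses defined in Ref.~\cite{Jirakova} then read
\begin{gather*}
P=\tfrac14\big(1+|a|^2+|b|^2+t_1^2+t_2^2+t_3^2\big),\\
\mathrm{EW}=\tfrac12(t_1^2+t_2^2+t_3^2-1),\quad
\mathrm{CHSH}=t_1^2+t_2^2-1.
\end{gather*}

\emph{Every state undetected by one of these two witnesses has the same purity and the same value of that witness as some separable state.}

To prove this, we first show that $|a|^2+|b|^2\le1+t_1^2$. This is clear if $|a|+|b|\le1$. Otherwise, consider the probability of finding both spins opposite to their Bloch vectors. Its nonnegativity gives $0<|a|+|b|-1\le t_1$, and the inequality follows from
\begin{equation*}
|a|^2+|b|^2=1+(|a|+|b|-1)^2-2(1-|a|)(1-|b|).
\end{equation*}
Now let $x\le1$ be the sum of squares appearing in the chosen witness. For either witness we obtain $1+x\le4P\le2(1+x)$. For $0\le\kappa\le1$, the separable states
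\begin{equation}
\sum_\pm\frac{1\pm\kappa}{2}\;\frac{\id\pm\sigma_3}{2}\otimes\frac{\id\pm\sqrt x\,\sigma_3}{2}
\end{equation}
have $t_1^2=x$, $t_2=t_3=0$ and $4P=(1+\kappa^2)(1+x)$. They cover the whole interval, which proves the claim.

Any classifier that uses these two features to detect an additional entangled state must therefore misclassify a separable one. A different function of the data is needed.

\section{Witness construction and state classification}
\label{sec:main}

We proceed in three steps: (i) the concurrence is obtained in the ideal case, (ii) the assumptions of equal copies and a known projection are dropped, and (iii) the negativity is obtained for any dimension of $A$.

Let $\eta=\diag(1,-1,-1,-1)$. Denote the concurrence~\cite{Wootters} by $E$, extended to positive operators by $E(c\varrho)=cE(\varrho)$. We use the following known facts~\cite{VDD,Wootters}.

(F1) A local filter $X\mapsto(F\otimes F')X(F\otimes F')^\dagger$ with $\det F=\det F'=1$ preserves $E$. It acts as $\Lambda\mapsto L\Lambda L'^\tp$, where $L,L'$ are proper orthochronous Lorentz matrices, so that $L^\tp\eta L=\eta$. All such pairs $L,L'$ occur.

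(F2) Every positive definite $X$ can be filtered in this way to the Bell-diagonal form $\Lambda=\diag(s_0,\pm s_1,\pm s_2,\pm s_3)$, with $s_0>s_j\ge0$.

(F3) A positive operator of this form has $E=\max\{0,\frac12(s_1+s_2+s_3-s_0)\}$.

By (F1), filtering changes $\eta\Lambda\eta\Lambda^\tp$ by a similarity transformation. Its eigenvalues are thus $s_\mu^2$. By continuity they are real and nonnegative for every $X\ge0$.

\medskip
\textit{The witness:} Collect the heralded data in the $4\times4$ matrix $Q_{\mu\nu}=4C(\sigma_\mu,\sigma_\nu)$. Expanding $\Omega$ in Pauli operators gives
\begin{equation}
Q=4\Lambda(\tau)=\Lambda(\varrho_1)\,\Lambda(\Omega)\,\Lambda(\varrho_2)^\tp .
\label{eq:Q}
\end{equation}
Since $\tau\ge0$, the matrix $\eta Q\eta Q^\tp$ has eigenvalues $\lambda_0\ge\lambda_1\ge\lambda_2\ge\lambda_3\ge0$. We define
\begin{equation}
\W=\tfrac12\Big(\lambda_1^{1/4}+\lambda_2^{1/4}+\lambda_3^{1/4}-\lambda_0^{1/4}\Big).
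\label{eq:W}
\end{equation}

\textbf{Result 1.} \emph{In the ideal case, every two-qubit state satisfies}
\begin{equation}
E(\varrho)=\max\{0,\W\}.
\label{eq:conc}
\end{equation}
\emph{In particular, $\varrho$ is entangled if and only if $\W>0$. Ten fixed configurations determine $\W$.}

\emph{Proof.} The singlet has $\Lambda(S)=\eta$. With $\Lambda=\Lambda(\varrho)$, Eq.~\eqref{eq:Q} becomes
\begin{equation}
Q=\Lambda\eta\Lambda^\tp .
\end{equation}
Hence $Q$ is symmetric and $\eta Q\eta Q^\tp=(\eta\Lambda\eta\Lambda^\tp)^2$. For positive definite $\varrho$ this gives $\lambda_\mu=s_\mu^4$, and Eq.~\eqref{eq:conc} follows from (F1)--(F3). Both sides are continuous in $\varrho$, so the equation holds for all states.

Take any four projectors $\Pi_x$ spanning the Hermitian $2\times2$ matrices. The form $C$ is bilinear and symmetric, so the ten values $C(\Pi_x,\Pi_y)$ with $x\le y$ determine $Q$. \hfill$\square$

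The six Pauli settings used for the CHSH witness also suffice, provided their outcomes are recorded separately. The entries of $Q$ with an index $0$ are then obtained by summing over outcomes.

\medskip
\textit{Unequal links and unknown noise:} Real links are not identical, and the Bell projection is imperfect. A formula valid only in the ideal case could then report entanglement that is absent. This does not happen when $\W$ is computed from all sixteen entries of $Q$. Let $E_i^*$ be the supremum of the concurrence over normalized states obtained from $\varrho_i$ by invertible local filters. It vanishes exactly when $\varrho_i$ is separable.

\textbf{Result 2.} \emph{For all two-qubit states $\varrho_1,\varrho_2$ and every POVM element $\Omega$,}
\begin{equation}
\sum_{j}\lambda_j^{1/4}\le\lambda_0^{1/4}\sqrt{(1+2E_1^*)(1+2E_2^*)} .
\label{eq:robust}
\end{equation}
\emph{Thus $\W>0$ proves that at least one pair is entangled. Conversely, every positive definite $\tau$ with $\W\le0$ is proportional to the swapped state of two separable pairs.}

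For full-rank outputs, $\W>0$ is therefore the strongest test that uses only the normalized swapped state and allows unequal links.

\emph{Proof.} Suppose first that $\varrho_1$, $\varrho_2$ and $\Omega$ are positive definite, so that $\tau$ is too. We make four changes, none of which affects the validity of Eq.~\eqref{eq:robust}.

(a) Filter $A_1$ and $A_2$ so that $Q$ is diagonal, using (F2).

(b) Filter $\varrho_2$ on $B_2$ so that its marginal on $B_2$ is proportional to $\id$. If the filter is $F$, replace $\Omega$ by $(\id\otimes F^{-1})^\dagger\,\Omega\,(\id\otimes F^{-1})$. This leaves $\tau$ unchanged.

(c) In the same way, filter $\Omega$ on $B_1$ so that $\Tr_{B_2}\Omega\propto\id$, and compensate in $\varrho_1$.

(d) Rescale $\varrho_1$, $\varrho_2$ and $\Omega$ to unit trace. Both sides of Eq.~\eqref{eq:robust} change by the same factor.

Let $e_0=(1,0,0,0)^\tp$. Steps (b)--(d) give $\Lambda(\varrho_2)^\tp e_0=e_0$ and $\Lambda(\Omega)e_0=e_0$, so $Qe_0=\Lambda(\varrho_1)e_0$. Because $Q$ is diagonal, it follows that $\Lambda(\varrho_1)e_0=e_0$ and $Q_{00}=1$. All three factors in Eq.~\eqref{eq:Q} are now block upper triangular. Writing $T_1,T_\Omega,T_2$ for the correlation matrices, we have
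\begin{equation}
Q=\begin{pmatrix}1&0\\0&T_1T_\Omega T_2^\tp\end{pmatrix}.
\end{equation}
Thus $\lambda_0=1$ and $\lambda_j^{1/2}=\varsigma_j(T_1T_\Omega T_2^\tp)$, where $\varsigma_j$ denotes the $j$th largest singular value.

Horn's inequality states that $\sum_j\varsigma_j(XY)^r\le\sum_j[\varsigma_j(X)\varsigma_j(Y)]^r$ for all $r>0$~\cite{HJ}. The correlation matrix of a state has operator norm at most one, so $\varsigma_j(T_1T_\Omega)\le\varsigma_j(T_1)$. Taking $r=1/2$ and applying the Cauchy--Schwarz inequality gives
\begin{equation}
\sum_j\lambda_j^{1/4}\le\sum_j\sqrt{\varsigma_j(T_1)\varsigma_j(T_2)}
\le\sqrt{\|T_1\|_1\|T_2\|_1}.
\end{equation}
For a pure state, $T$ has singular values $1,E,E$. The triangle inequality, applied to a decomposition attaining the concurrence, then gives $\|T\|_1\le1+2E$ for every state. Hence $\|T_i\|_1\le1+2E_i^*$, which proves Eq.~\eqref{eq:robust}.

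In the general case, replace each of the three operators $X$ by $(1-\epsilon)X+\epsilon\id/4$. This does not increase $E_i^*$, because the filtered identity is a product operator and $E$ is convex. Letting $\epsilon\to0$ gives the inequality.

For the converse, use (F2) to write $Q\propto L\diag(1,\theta_jr_j^2)L'^\tp$ with $\theta_j=\pm1$ and $r_j\ge0$. The condition $\W\le0$ reads $\sum_jr_j\le1$. The matrices $\diag(1,r_j)$ and $\diag(1,-\theta_jr_j)$ then describe positive operators, which are separable by (F3). The filtered states with
\begin{equation*}
\Lambda(\varrho_1)\propto L\diag(1,r_j),\quad
\Lambda(\varrho_2)\propto L'\diag(1,-\theta_jr_j)
\end{equation*}
are separable as well. With $\Omega=S$ they reproduce $Q$ up to a positive factor. \hfill$\square$

Result~2 assumes that the two pairs are independent and stationary, that $B_1$ and $B_2$ are qubits, and that the local analyzers are trusted. It does not cover correlated sources, a known concern for two-copy methods~\cite{vanEnk}.

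\medskip
\textit{Negativity in any dimension:} Let $\varrho_1=\varrho_2=\varrho$ be a state of a $d$-level system $A$ and a qubit $B$. White noise in front of the relay turns the projection into~\cite{Jirakova}
\begin{equation}
\Omega_v=vS+(1-v)\id/4 .
\end{equation}
We assume that the visibility $v\in(0,1]$ is known. Since $\id-4\Omega_v=v\sum_j\sigma_j\otimes\sigma_j$, the data determine
\begin{equation}
R(X,Y)=\frac{\bar C(X,Y)-4C(X,Y)}{v}=m(X)\cdot m(Y),
\label{eq:R}
\end{equation}
where $m_j(X)=\Tr[\varrho\,X\otimes\sigma_j]$. The marginal $\varrho_A$ follows from $\bar C$.

Let $\{g_k\}$ be an orthonormal basis of Hermitian operators on $A$. The matrix $R_{kl}=R(g_k,g_l)$ is positive semidefinite and has rank at most three. Choose any real $d^2\times3$ matrix $\tilde M$ with $\tilde M\tilde M^\tp=R$, and set
\begin{equation}
\varrho_\pm=\frac12\Big(\varrho_A\otimes\id\pm\sum_{k,j}\tilde M_{kj}\,g_k\otimes\sigma_j\Big).
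\label{eq:pm}
\end{equation}
Let $\Gamma$ denote transposition of $B$, and let $N=\|\varrho^\Gamma\|_1-1$ be the negativity.

\textbf{Result 3.} \emph{Up to unitaries on $B$, one of the operators $\varrho_\pm$ is $\varrho$ and the other is $\varrho^\Gamma$. Consequently}
\begin{equation}
N=\max\{\|\varrho_+\|_1,\|\varrho_-\|_1\}-1,
\label{eq:N}
\end{equation}
\emph{and $\varrho$ is separable if and only if $\varrho_+$ is a separable state. It suffices to record $C$ and $\bar C$ in $4d^2-6$ configurations, chosen adaptively if $d>2$.}

\emph{Proof.} Put $M_{kj}=m_j(g_k)$. With $M$ in place of $\pm\tilde M$, Eq.~\eqref{eq:pm} is the expansion of $\varrho$. Equation~\eqref{eq:R} gives $MM^\tp=\tilde M\tilde M^\tp$, so $\tilde M=MO$ for an orthogonal $3\times3$ matrix $O$.

Exactly one of $\pm O$ is a rotation, and a rotation is implemented by a unitary on $B$. The other differs from it by $\sigma_j\mapsto-\sigma_j=\sigma_2\sigma_j^\tp\sigma_2$, which is transposition followed by a unitary. This proves the first statement. Equation~\eqref{eq:N} follows from $\|\varrho^\Gamma\|_1\ge1=\|\varrho\|_1$. Both local unitaries and $\Gamma$ map the set of separable states onto itself, which gives the separability statement.

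For the count, take $d^2$ projectors $\Pi_x$ spanning the Hermitian operators on $A$. The $d^2$ configurations $(\Pi_x,\Pi_x)$ give $\varrho_A$ and the lengths of the vectors $m(\Pi_x)\in\mathbb R^3$. Choose a nonzero vector as a pivot and measure its scalar products with the others. The lengths of all components orthogonal to the pivot are now known. Repeat with a vector whose component orthogonal to the previous pivots is nonzero. After at most three pivots, all vectors lie in their span and $R$ is determined. At most $d^2+(d^2-1)+(d^2-2)+(d^2-3)$ configurations have been used. \hfill$\square$

If $N>0$, only one of $\varrho_\pm$ is positive. The state is then known up to a unitary on $B$, which fixes every entanglement measure. For $d\le3$ this covers all entangled states~\cite{Horodecki}. The restriction to qubits at the relay is essential, as the Appendix shows.

\section{Results}
\label{sec:results}

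Table~\ref{tab} compares $\W$ with the classifiers of Ref.~\cite{Jirakova}. All entries refer to exact probabilities. The last row follows from Result~1 and holds for every ensemble of states, so it needs no training or test set.

\begin{table}
\caption{\label{tab}TPR at the analytical threshold, TPR with purity at an FPR below $0.1\%$, area under the receiver operating characteristic curve (AUC), and tolerated white noise for Bell pairs. The rates and areas in the first three rows are quoted from Ref.~\cite{Jirakova}.}
\begin{ruledtabular}
\begin{tabular}{lcccc}
 & TPR & with purity & AUC & $p_{\max}$\\ \hline
Collectibility & $16.7\%$ & $21.9\%$ & $0.902$ & $0.13$\\
CHSH & $45.5\%$ & $62.6\%$ & $0.965$ & $0.29$\\
Entropic & $58.8\%$ & $69.5\%$ & $0.973$ & $0.42$\\
$\W$ & $100\%$ & not needed & $1$ & $2/3$
\end{tabular}
\end{ruledtabular}
\end{table}

For Bell pairs depolarized with probability $p$, we have $s_0=1$ and $s_j=1-p$, so $\W=1-3p/2$. Detection persists for all $p<2/3$, that is, for as long as the pairs are entangled. For $p\ge1-1/\sqrt3\approx0.42$, both the swapped state and the effective projection $\Omega_v$ with $v=(1-p)^2$ are separable. A relay that is too noisy to distribute entanglement can thus still certify entanglement in its links.

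Result~1 uses the same ten heralded probabilities as the two-qubit models of Ref.~\cite{Zeman}. Result~3 uses $\bar C$ in addition. For a qutrit and a qubit it needs 30 of the 45 independent configurations. There is no conflict with the four copies used in Refs.~\cite{Augusiak,Chimczak}, since Eqs.~\eqref{eq:W} and \eqref{eq:N} are nonpolynomial functions of several expectation values.

The next two results give the cost of exactness. They are proved in the Appendix.

\textbf{Result 4.} \emph{In the ideal case, for any nine fixed observables $O_k$ on $A_1A_2$, some separable and some entangled two-qubit state give the same nine values $\Tr[\tau O_k]$.}

Ten is therefore the minimal number of fixed heralded probabilities. The Appendix also shows that the ten ratios $C/\bar C$ used in Refs.~\cite{Roik,Travnicek} cannot replace them.

\textbf{Result 5.} \emph{With $n$ pairs of copies and the relay measurement $\{\Omega_v,\id-\Omega_v\}$, one fixed local measurement yields an estimate $\hat N$ such that}
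\begin{equation}
\mathbb E(\hat N-N)^2\le\min\Big\{\frac{80}{v\sqrt n},\ \frac{1500}{t_3^2v^2n}\Big\}
\label{eq:upper}
\end{equation}
\emph{for every two-qubit state. If $v^2n\ge1$, every estimate based on the heralds and on any measurement of the systems $A$ has $\mathbb E(\hat N-N)^2\ge1/(10v\sqrt n)$ for some state.}

An accuracy $\epsilon$ thus requires of order $v^{-2}\epsilon^{-4}$ runs in the worst case. Of order $v^{-2}\epsilon^{-2}$ runs suffice when $t_3$ is bounded away from zero. The worst case is slower than ordinary tomography, which, however, needs adjustable measurements on $B$.

\section{Conclusions}

We have shown that the data of a two-copy swapping experiment decide two-qubit entanglement and give the concurrence exactly. The resulting witness needs neither purity nor training, uses the minimal number of fixed heralded probabilities, and remains valid for unequal links and an unknown joint measurement. Together with the local marginal, the data also give the negativity of every qudit-qubit state. Approximate methods remain useful when fewer configurations are available. Whether adaptive choices allow an exact decision with fewer than ten is left open.

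\section*{Appendix}

\subsection{Nine probabilities do not suffice}

The values $\Tr[\tau O_k]$ are nine linear functionals on the ten-dimensional space of symmetric matrices $Q$. They all vanish on some symmetric $\Delta\ne0$. We find a point where a line with direction $\Delta$ crosses the boundary $\W=0$.

The Werner state with $\Lambda_0=\diag(1,-\frac13,-\frac13,-\frac13)$ is positive definite and has $\W=0$. The same holds for every filtered state $\Lambda=cL\Lambda_0L'^\tp$, where $c>0$ normalizes the trace. Its data are $Q=c^2LDL^\tp$ with $D=\diag(1,-\frac19,-\frac19,-\frac19)$.

For any $L$, choose $L'$ so that some component $b_j$ is nonzero. Then every symmetric matrix near $Q$ is produced by a state. To see this, let $Z$ be symmetric, put $J=e_0e_j^\tp+e_je_0^\tp$, and consider
\begin{equation*}
\delta\Lambda=\tfrac12Z(\Lambda^\tp)^{-1}\eta+\theta\Lambda J .
\end{equation*}
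Since $J\eta+\eta J^\tp=0$, the first-order change of $\Lambda\eta\Lambda^\tp$ is $Z$. Since $(\Lambda J)_{00}=b_j\ne0$, we can choose $\theta$ so that $\delta\Lambda_{00}=0$. The map from normalized states to $Q$ thus has a surjective derivative at an interior point, and its image contains a neighborhood of $Q$.

Put $\Delta'=L^{-1}\Delta(L^\tp)^{-1}$. The matrix $\eta(Q+\epsilon\Delta)$ is similar to $\eta(c^2D+\epsilon\Delta')$, and its eigenvalues are the $s_\mu^2$. To first order, the simple eigenvalue $c^2$ moves by $\epsilon\Delta'_{00}$. The three eigenvalues $c^2/9$ each move by $O(\epsilon)$, with total shift $-\epsilon\sum_j\Delta'_{jj}$. Therefore
\begin{align*}
\W&=-\frac{\epsilon}{4c}\Big(\Delta'_{00}+3\sum_j\Delta'_{jj}\Big)+O(\epsilon^2)\\
&=-\frac{\epsilon}{4c}\big[4u^\tp\Delta u-3\Tr(\eta\Delta)\big]+O(\epsilon^2),
\end{align*}
where $u=(L^\tp)^{-1}e_0$ ranges over all vectors with $u^\tp\eta u=1$ and $u_0>0$.

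Suppose the bracket vanished for every such $u$. By homogeneity, $4\Delta=3\Tr(\eta\Delta)\,\eta$. Multiplying by $\eta$ and taking the trace would give $\Tr(\eta\Delta)=0$, and hence $\Delta=0$. The bracket is thus nonzero for some $L$. For small $\epsilon$, the states producing $Q\pm\epsilon\Delta$ have opposite signs of $\W$ and the same nine values. Result~4 now follows from Result~1.

\subsection{Conditional probabilities do not suffice}

Let $n_x$ be the four unit vectors of a regular tetrahedron, and let $\Pi_x=(\id+n_x\cdot\sigma)/4$ be the measurement used in Refs.~\cite{Roik,Travnicek}. For a probability vector $w$, define
\begin{equation*}
\varrho_w=\sum_xw_x\frac{\id+3n_x\cdot\sigma}{2}\otimes\beta_x,\quad
\beta_x=\frac{\id-n_x\cdot\sigma/3}{2}.
\end{equation*}
Uniform $w$ gives the separable Werner state $\Lambda_0$. It is positive definite, so $\varrho_w$ is a state for all nearby $w$. We have $\Tr_A[\Pi_x\varrho_w]=w_x\beta_x$. The ratios $C(\Pi_x,\Pi_y)/\bar C(\Pi_x,\Pi_y)=\Tr[S\,\beta_x\otimes\beta_y]$ are therefore independent of $w$.

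Reversing the signs of the $\sigma_j$ on $B$ gives an operator unitarily equivalent to $\varrho_w^\Gamma$. It maps the singlet $|\Psi^-\rangle$ to
\begin{equation*}
\tfrac23\sum_xw_x(n_x\cdot\sigma\otimes\id)|\Psi^-\rangle .
\end{equation*}
This vector is orthogonal to the singlet, and it is nonzero for nonuniform $w$. A positive operator cannot act in this way, so these states are entangled.

\subsection{Qutrits at the relay}

Let $A$ be a qubit and $B$ a qutrit. Let $\Omega$ project onto the antisymmetric subspace, as in Hong--Ou--Mandel interference. Consider
\begin{equation*}
\varrho=\frac{\id}{6}-\frac1{12}\sum_j\sigma_j\otimes X_j,
\end{equation*}
where the $X_j$ are either $\sigma_j\oplus0$ or the spin-one matrices. In both cases $\Tr X_j=0$ and $\Tr X_jX_k=2\delta_{jk}$. Since $\Tr[\Omega\,X\otimes Y]=\frac12(\Tr X\Tr Y-\Tr XY)$, the two choices give identical $C$ and $\bar C$.

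The distinct eigenvalues of $\sum_j\sigma_j\otimes X_j$ are $\{1,0,-3\}$ in the first case and $\{1,-2\}$ in the second, so both operators are states. Up to a unitary, transposing $A$ reverses the sign of the sum. The smallest eigenvalue then becomes $-1/12$ in the first case and $0$ in the second. The first state is entangled and the second is separable~\cite{Horodecki}.

\subsection{Shot noise}

\textit{Upper bound:} Write $\Lambda(\varrho)=(\alpha\,|\,M)$, where $\alpha$ is the first column, and put $G=MM^\tp$. Measure the tetrahedral POVM $\{\Pi_x\}$ on $A_1$ and $A_2$. Each run returns outcomes $x,y$ and a herald $h\in\{0,1\}$. The vectors $z_x=(1,3n_x)$ satisfy $\sum_x(z_x)_\mu\Pi_x=\sigma_\mu$ and $|z_x|^2=10$.

Let $\hat\alpha$ and $\hat G$ be the sample means of $z_x$ and $(1-4h)z_xz_y^\tp/v$. They are unbiased estimates of $\alpha$ and, by Eq.~\eqref{eq:R}, of $G$. The herald occurs with probability $(1-v|b|^2)/4\le1/4$, so $\mathbb E(1-4h)^2\le3$. With $\delta=\|\hat G-G\|_2$, where $\|\cdot\|_2$ is the Frobenius norm, we get
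\begin{equation*}
\mathbb E|\hat\alpha-\alpha|^2\le\frac9n,\qquad
\mathbb E\,\delta^2\le\frac{300}{v^2n}.
\end{equation*}

Choose a real $4\times3$ matrix $\hat M$ for which $G'=\hat M\hat M^\tp$ is closest to $\hat G$ in this norm. Then $\|G'-G\|_2\le2\delta$. Define $\hat N$ by Eq.~\eqref{eq:N}, using the operators with $\Lambda=(\hat\alpha\,|\pm\hat M)$. Every Hermitian two-qubit operator obeys $\|X\|_1\le2\|X\|_2=\|\Lambda(X)\|_2$. Result~3 therefore gives
\begin{equation*}
(\hat N-N)^2\le|\hat\alpha-\alpha|^2+\xi^2,\quad
\xi=\min_{O\in\mathrm O(3)}\|\hat M-MO\|_2 .
\end{equation*}
The polar decomposition gives $\|M^\tp\hat M\|_1=\|\sqrt G\sqrt{G'}\|_1\ge\Tr\sqrt G\sqrt{G'}$. Hence
\begin{align*}
\xi^2&=\Tr G+\Tr G'-2\|M^\tp\hat M\|_1\\
&\le\|\sqrt G-\sqrt{G'}\|_2^2\le\|G-G'\|_1\le4\delta,
\end{align*}
where the middle inequality of the last line is that of Powers and St\o rmer~\cite{PS}. The mean squared error is at most $9/n+4\sqrt{300}/(v\sqrt n)\le80/(v\sqrt n)$.

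For the second bound in Eq.~\eqref{eq:upper}, we use Lemma~5.4 of Ref.~\cite{Tu}. For real matrices with three columns it states that
\begin{equation*}
\xi^2\le\frac{\|\hat M\hat M^\tp-MM^\tp\|_2^2}{2(\sqrt2-1)\,\varsigma_3(M)^2}.
\end{equation*}
Since $T$ consists of three rows of $M$, we have $\varsigma_3(M)\ge t_3$. This gives $\mathbb E\,\xi^2\le1450/(t_3^2v^2n)$, and adding $9/n$ proves the bound.

\textit{Lower bound:} For $0\le\epsilon\le1$, the state with $\Lambda=\diag(1,-\epsilon,-\epsilon,-1)$ has $N=\epsilon$. The two relay outcomes leave $A_1A_2$ in the unnormalized states $\tau$ and $\id/4-\tau$. Both are diagonal in the Bell basis for every $\epsilon$. Any measurement on the systems $A$, even one acting jointly on all runs, can thus be simulated from the heralds and the Bell-basis outcomes.

Only four of the eight probabilities depend on $\epsilon$, namely
\begin{equation*}
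\frac{1+v\pm2v\epsilon^2}{16},\qquad\frac{3-v\mp2v\epsilon^2}{16}.
\end{equation*}
The relative entropy with respect to the case $\epsilon=0$ is bounded by the $\chi^2$ divergence,
\begin{equation*}
\chi^2=\frac{2v^2\epsilon^4}{(1+v)(3-v)}\le\frac23v^2\epsilon^4 .
\end{equation*}
Take $\epsilon^2=1/(v\sqrt n)$. By Pinsker's inequality, the two distributions of $n$ runs have total variation distance at most $1/\sqrt3$. Since $\hat N^2+(\hat N-\epsilon)^2\ge\epsilon^2/2$, the two mean squared errors sum to at least $(1-1/\sqrt3)\epsilon^2/2$. One of them is at least $\epsilon^2/10$, which completes the proof of Result~5.

\end{document}
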